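# A Short Proof of the Optimal Rate Region for Hierarchical Secure Aggregation with User Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hierarchical secure aggregation (HSA), $U$ clusters of $V$ users reach a server through one relay per cluster. The server must obtain the sum of the inputs and nothing more, and the relays must obtain nothing, even with the help of $T$ colluding users. Zhang, Wan, Sun, Wang, Ji, and Caire determined the optimal communication and key rates of this problem. We give a short, self-contained proof of their full theorem. The keys are the values of one random linearized polynomial at points that sum to zero, and both security constraints follow from one root count. The scheme is in closed form and works over every finite field. All key rate lower bounds follow from Shannon's one-time pad argument on two families of inputs. We also show by example that the maximum distance separable (MDS) property used in the original proof does not by itself imply server security. The new proof does not need that step.

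## I. Introduction

Federated learning trains a common model from updates that users compute on private data. Since an update can reveal the data behind it, secure aggregation protocols mask the updates so that only their sum becomes available [2].

### A. Information-Theoretic Secure Aggregation

Under perfect security, the masks consume randomness that must be distributed in advance. For $K$ users connected directly to a server, Zhao and Sun [3] showed that $K-1$ key symbols per input symbol are necessary and sufficient. Zhang *et al.* [1] inserted a layer of relays and found that far fewer key symbols can suffice.

Their achievability proof takes eight lemmas. It expands generalized Vandermonde determinants, compares their degrees to select a parameter in a large field, and computes ranks according to how the colluders meet the clusters. Their converse uses a separate chain of information inequalities for each bound. The purpose of this paper is to replace both parts with elementary arguments.

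### B. Summary of Contributions

We prove [1, Theorem 1] for all parameters and all finite fields, using no lemma of [1].

- **Achievability** rests on one interpolation lemma. Any change of the inputs that an observer must not detect is offset by a translation of the source key. No determinant, generic choice, entropy calculation, or case distinction on the colluding set is needed.
- **The converse** rests on two observations: correctness makes each message injective in each input it depends on, and hiding an injective message requires a key. For the server bound, we let only one input per cluster vary.

### C. Related Work

The model, the theorem, the mask-and-add protocol, and the colluding sets used in the converse come from [1]. Li *et al.* [4] generalize the model to heterogeneous security constraints, using additional set systems and several parameter regimes. For a multi-server variant, Li *et al.* [5] draw zero-sum coefficient vectors at random and invoke the Schwartz–Zippel lemma. That route avoids Vandermonde determinants, but it still needs a large field, a partition of the colluding set, and an entropy calculation. Bounding the entropy of the colluders' keys one user at a time, as we do, also appears in [6].

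Our tools are classical. Linearized polynomials go back to Ore [7], and their evaluations form the rank-metric codes of Delsarte [8] and Gabidulin [9]. The idea of using these codes to hide any bounded number of linear observations is due to Silva and Kschischang [10]. Lemma 3 is Shannon's bound [11] with side information. Our contribution is their application to HSA, through zero-sum evaluation points and restricted families of inputs.

*Paper Organization.* Sections II and III state the problem and the theorem. Section IV gives two examples, on which the proof does not depend. Sections V and VI contain the proof.

*Notation.* We write $[n]=\{1,\dots,n\}$. For a tuple $a=(a_k)$, we write $a_{\mathcal A}=(a_k)_{k\in\mathcal A}$, and $a^\Sigma$ is the sum of all its entries. Logarithms and entropies are to base $q$.

## II. Problem Formulation

Let $U\ge2$, $V\ge1$, $T\ge0$, and $K=UV$. The user set $\mathcal K=[U]\times[V]$ is divided into clusters $\mathcal M_u=\{u\}\times[V]$. User $k\in\mathcal K$ has an input $W_k\in\mathbb F_q^L$ and a key $Z_k$. The inputs $W=(W_k)$ are independent and uniform. The keys $Z=(Z_k)$ are functions of a source key $Z_\Sigma$ and are independent of $W$.

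User $k$ sends its relay a function $X_k$ of $(W_k,Z_k)$. Relay $u$ sends the server a function $Y_u$ of $X_{\mathcal M_u}$. Put $Y=(Y_1,\dots,Y_U)$. Correctness, relay security, and server security require, for all $u\in[U]$ and all $\mathcal T\subseteq\mathcal K$ with $|\mathcal T|\le T$,

$$H(W^\Sigma\mid Y)=0,\tag{1}$$

$$I(X_{\mathcal M_u};W\mid W_{\mathcal T},Z_{\mathcal T})=0,\tag{2}$$

$$I(Y;W\mid W^\Sigma,W_{\mathcal T},Z_{\mathcal T})=0.\tag{3}$$

The rates $R_X,R_Y,R_Z,R_{Z_\Sigma}$ are the lengths of $X_k,Y_u,Z_k,Z_\Sigma$ in $q$-ary symbols, divided by $L$. The closure of the set of achievable rate tuples is $\mathcal R^*$. Our lower bounds hold for entropies, and hence also for lengths.

We use (2) and (3) in an equivalent form. For a fixed input tuple $w$, let $X_k(w)$ and $Y_u(w)$ be the messages computed from $w$ and the random keys. Since $W$ and $Z$ are independent, the law of the messages given $W=w$ and $Z_{\mathcal T}=z$ is that of $(X(w),Y(w))$ given $Z_{\mathcal T}=z$. Every $w$ has positive probability, so (2) and (3) say, respectively:

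> **(R)** The law of $(X_{\mathcal M_u}(w),Z_{\mathcal T})$ depends on $w$ only through $w_{\mathcal T}$.
>
> **(S)** The law of $(Y(w),Z_{\mathcal T})$ depends on $w$ only through $(w_{\mathcal T},w^\Sigma)$.

Likewise, (1) says that one decoder maps $Y(w)$ to $w^\Sigma$ for every $w$ and every key value. Throughout, key values are understood to have positive probability.

## III. Main Result

**Theorem 1** (Zhang *et al.* [1]). *If $T\ge(U-1)V$, then $\mathcal R^*=\emptyset$. If $T<(U-1)V$, then*

$$\mathcal R^*=\{(R_X,R_Y,R_Z,R_{Z_\Sigma}):\ R_X\ge1,\ R_Y\ge1,\ R_Z\ge1,\ R_{Z_\Sigma}\ge r\},$$

*where*

$$r=\max\{V+T,\ \min\{UV-1,\ U+T-1\}\}.\tag{4}$$

The proof brings out two points.

1) *Source Key Rate.* The number $r$ counts sums of keys. A relay's view involves at most $V+T$ individual keys. The server's view involves $T$ individual keys and $U-1$ cluster sums, since the last cluster sum is determined by the others. Zero-sum tuples have only $UV-1$ degrees of freedom in all.

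2) *Field Size and Input Distribution.* The scheme works for every $q$ and every $L\ge UV-1$. Because it is shown to satisfy (R) and (S), it is secure for any input distribution independent of the keys.

## IV. Motivating Examples

Both examples have $(U,V,T)=(3,2,1)$, so $r=3$. Users add their keys to their inputs, and relays add what they receive.

**Example 1 (Binary inputs).** Let $q=2$ and $L=5$, and view the inputs as elements of $\mathbb F_{32}=\mathbb F_2(\alpha)$. Draw $f(x)=N_0x+N_1x^2+N_2x^4$ with independent uniform coefficients in $\mathbb F_{32}$. In lexicographic order, the users receive the values of $f$ at

$$1,\quad\alpha,\quad\alpha^2,\quad\alpha^3,\quad\alpha^4,\quad1+\alpha+\alpha^2+\alpha^3+\alpha^4.$$

Since $f$ is additive, the keys cancel.

Suppose the server colludes with User $(2,1)$. It knows $f(\alpha^2)$, while $Y_1$ and $Y_2$ are masked by $f(1+\alpha)$ and $f(\alpha^2+\alpha^3)$. By additivity, these three values determine $f$ at eight points. As $\deg f\le4$, they are in bijection with $(N_0,N_1,N_2)$, and so they are independent and uniform. Thus $Y_1$ and $Y_2$ are perfectly masked, and $Y_3$ adds only the sum. ◊

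**Example 2 (MDS keys do not suffice).** In [1], the keys are $\mathbf H(N_0,N_1,N_2)^{\mathsf T}$. The rows of $\mathbf H$ are $-\sum_i\mathbf v_i,\mathbf v_0,\dots,\mathbf v_4$, where $\mathbf v_i=(1,x_i,x_i^2)$ and $x_{i+1}-x_i=\gamma^{i+1}$. The parameter $\gamma$ is chosen so that any three rows are independent.

Take $q=137$, $\gamma=16$, and $x_i=\gamma^{i+1}/(\gamma-1)$. Rescaling the columns does not change the law of the keys, so we may use the points $\gamma^i$ instead:

$$(x_0,\dots,x_4)=(1,16,-18,-14,50).$$

These are distinct, so any three of the $\mathbf v_i$ are independent. Up to the factor $\pm(x_j-x_i)$, the minor formed by the first row, $\mathbf v_i$, and $\mathbf v_j$ is

$$\sum_{l=0}^4(x_l-x_i)(x_l-x_j)=126-35(x_i+x_j)+5x_ix_j.$$

For $i<j$ in lexicographic order, its values are $22,83,100,98,126,32,35,40,123,24$. Hence $\mathbf H$ is MDS.

However, $\mathbf v_3+\mathbf v_4=16(\mathbf v_1+\mathbf v_2)-30\mathbf v_1$. A server colluding with User $(2,1)$ therefore computes

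$$Y_3-16Y_2+30Z_{2,1}=W_{3,1}+W_{3,2}-16(W_{2,1}+W_{2,2}),$$

which violates (3). So the derivation of server security from the MDS property in [1, Lemma 5 and Appendix C] needs a further condition on $\gamma$. Theorem 1 itself is unaffected, as we now prove. ◊

## V. General Scheme

Assume $T<(U-1)V$, that is, $V+T<K$.

### A. Communication and Key Generation Scheme

Fix any $L\ge K-1$ and identify $\mathbb F_q^L$, as a vector space, with the field $\mathbb E=\mathbb F_{q^L}$. Assign $\mathbb F_q$-linearly independent points $b_k\in\mathbb E$ to $K-1$ of the users. Assign the last user the point that makes $\sum_kb_k=0$. Let

$$\mathcal P=\Big\{\sum_{j=0}^{r-1}a_jx^{q^j}:\ a_j\in\mathbb E\Big\}.$$

Each member of $\mathcal P$ is an $\mathbb F_q$-linear map on $\mathbb E$, because $x\mapsto x^q$ is. The source key is a uniform $f\in\mathcal P$, and

$$Z_k=f(b_k),\qquad X_k=W_k+Z_k,\qquad Y_u=\sum_{k\in\mathcal M_u}X_k.\tag{5}$$

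The scheme is correct since $\sum_uY_u=W^\Sigma+f(0)=W^\Sigma$. Its rates are $(1,1,1,r)$. As $L$ may be arbitrarily large, padding gives a dense subset of the region in Theorem 1. It remains to prove security.

### B. Interpolation Property

**Lemma 1.** *Let $d\in\mathbb E^{\mathcal K}$ have $d^\Sigma=0$. Let $\mathcal A_1,\dots,\mathcal A_n$ be any sets of users, with $\min\{n,K-1\}\le r$. Then some $g\in\mathcal P$ satisfies*

$$\sum_{k\in\mathcal A_i}g(b_k)=\sum_{k\in\mathcal A_i}d_k\qquad\text{for all }i\in[n].$$

*Proof.* There is an $\mathbb F_q$-linear map $\varphi$ on the span of the $b_k$ with $\varphi(b_k)=d_k$ for all $k$. Indeed, we may prescribe its values at the $K-1$ independent points, and the last value is then right because $b^\Sigma=d^\Sigma=0$.

Let $D$ be the $\mathbb F_q$-span of the points $\beta_i=\sum_{k\in\mathcal A_i}b_k$. Its dimension $m$ is at most $\min\{n,K-1\}\le r$. The $|\mathbb E|^m$ polynomials $\sum_{j<m}a_jx^{q^j}$ lie in $\mathcal P$ and have degree less than $q^m=|D|$, so no two of them agree on all of $D$. There are exactly $|\mathbb E|^m$ $\mathbb F_q$-linear maps from $D$ to $\mathbb E$. Hence one of these polynomials, $g$, agrees with $\varphi$ on $D$. The equalities $g(\beta_i)=\varphi(\beta_i)$ are the claim. ∎

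### C. Proof of Security

Let $|\mathcal T|\le T$, let $w,w'$ satisfy $w_{\mathcal T}=w'_{\mathcal T}$, and put $d=w-w'$, so that $d_{\mathcal T}=0$. For a fixed $g\in\mathcal P$, the polynomial $f+g$ is again uniform on $\mathcal P$. It therefore suffices to find $g$ such that, for every $f$, the observer has the same view under $(w,f)$ and under $(w',f+g)$. In passing from the first to the second,

$$Z_k\text{ changes by }g(b_k),\qquad X_k\text{ changes by }g(b_k)-d_k.\tag{6}$$

*1) Relay Security.* The set $\mathcal A=\mathcal M_u\cup\mathcal T$ has at most $V+T\le r$ users, and it omits some user because $V+T<K$. Apply Lemma 1 to the singletons of $\mathcal A$, with $d$ altered at an omitted user so that it sums to zero. This gives $g(b_k)=d_k$ for all $k\in\mathcal A$. By (6), $X_{\mathcal M_u}$ and $Z_{\mathcal T}$ are unchanged, which proves (R).

*2) Server Security.* Now suppose also that $d^\Sigma=0$. Apply Lemma 1 to $\mathcal M_1,\dots,\mathcal M_{U-1}$ and the singletons of $\mathcal T$. These are at most $U+T-1$ sets, and $\min\{U+T-1,K-1\}\le r$. By (6), $Y_1,\dots,Y_{U-1}$ and $Z_{\mathcal T}$ are unchanged. So is $Y_U$, because the $Y_u$ add up to the common input sum. This proves (S) and completes the achievability proof. ∎

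The next two remarks are not needed for Theorem 1.

**Remark 1 (Single-symbol inputs).** Over a large field one can take $L=1$, as in [1], by a standard greedy choice. Let $\mathcal Z\subset\mathbb F_q^{\mathcal K}$ be the space of zero-sum tuples. There are $J=(U+1)\sum_{t\le T}\binom Kt$ pairs of an observer and a colluding set. For each pair, the subset sums used above vanish on a subspace $\mathcal N\subseteq\mathcal Z$ of codimension at most $r$.

If $q>J$, then $J$ proper subspaces cannot cover $\mathcal Z$. So we may choose $g_1,\dots,g_r\in\mathcal Z$ in turn, with $g_j$ outside every proper subspace of the form $\mathcal N+\operatorname{span}(g_1,\dots,g_{j-1})$. Their span $\mathcal G$ satisfies $\mathcal N+\mathcal G=\mathcal Z$ for every $\mathcal N$. This is the conclusion of Lemma 1 for the sets we use, so a uniform $Z\in\mathcal G$ is secure by the same translation argument.

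**Remark 2 (Multiple servers).** In [5], server $u$ sees $X_{\mathcal M_u}$ and all other $Y_{u'}$, and must learn exactly the sum despite $T$ colluders. The optimal source key rate there is $\min\{U+V+T-2,K-1\}$, and an explicit code is left open. Scheme (5) with this value of $r$ provides one for every $q$ and every $L\ge K-1$. In the server security argument, apply Lemma 1 to the singletons of $\mathcal M_u\cup\mathcal T$ and to $U-2$ of the other clusters.

## VI. Converse

Consider any scheme, linear or not, that satisfies (1), (R), and (S).

### A. Infeasible Regime: $T\ge(U-1)V$

Take $\mathcal T=\mathcal K\setminus\mathcal M_1$ and consider the inputs with $w_{\mathcal T}=0$. For these inputs, one fixed map computes all messages, and hence $w^\Sigma$, from $(X_{\mathcal M_1}(w),Z_{\mathcal T})$. By (R), this pair has the same law for all such $w$. They must then all have the same sum, which is false. Hence $\mathcal R^*=\emptyset$.

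### B. Feasible Regime: $T<(U-1)V$

**Lemma 2.** *Let $k\in\mathcal M_u$. Fix the keys and the inputs of the other users in $\mathcal M_u$. Then $X_k$ and $Y_u$ are injective functions of $w_k$.*

*Proof.* Fix the inputs outside $\mathcal M_u$ arbitrarily. Changing $w_k$ changes $w^\Sigma$, so by (1) it changes $Y$. Only $Y_u$ can change, and only through $X_k$. ∎

**Lemma 3 (One-time pad bound).** *Let $\mathcal A,\mathcal T\subseteq\mathcal K$, let $\mathcal W$ be a nonempty set of input tuples, and let $\Phi(w)$ be a function of $w$ and $Z_{\mathcal A}$. Suppose that $\Phi$ is injective on $\mathcal W$ for every key value, and that $(\Phi(w),Z_{\mathcal T})$ has the same law for all $w\in\mathcal W$. Then $H(Z_{\mathcal A}\mid Z_{\mathcal T})\ge\log|\mathcal W|$.*

*Proof.* Draw $\widetilde W$ uniformly from $\mathcal W$, independently of $Z$, and put $C=\Phi(\widetilde W)$. Then $\widetilde W$ is independent of $(C,Z_{\mathcal T})$ and is a function of $(C,Z_{\mathcal A})$. Therefore

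$$\log|\mathcal W|=H(\widetilde W\mid C,Z_{\mathcal T})\le H(Z_{\mathcal A}\mid C,Z_{\mathcal T})\le H(Z_{\mathcal A}\mid Z_{\mathcal T}).\qquad∎$$

*1) Proof of $R_X\ge1$ and $R_Y\ge1$.* Let $k\in\mathcal M_u$. Given $Z$ and all inputs other than $W_k$, Lemma 2 shows that $X_k$ and $Y_u$ are each uniform on $q^L$ values. Hence $H(X_k)\ge L$ and $H(Y_u)\ge L$.

*2) Proof of $R_Z\ge1$.* Let $\mathcal A\subseteq\mathcal M_u$, and let $\mathcal T$ be any set of at most $T$ users disjoint from $\mathcal A$. Take $\Phi=X_{\mathcal A}$, and let $\mathcal W$ consist of the inputs that vanish outside $\mathcal A$. Lemma 2 and (R) give the two hypotheses of Lemma 3, so

$$H(Z_{\mathcal A}\mid Z_{\mathcal T})\ge|\mathcal A|L.\tag{7}$$

In particular, $H(Z_k)\ge L$.

*3) Proof of $R_{Z_\Sigma}\ge V+T$.* Let $|\mathcal T|\le T$. The chain rule and (7), applied to one user at a time, give $H(Z_{\mathcal T})\ge|\mathcal T|L$. Thus

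$$H(Z_\Sigma)\ge H(Z)\ge|\mathcal T|L+H(Z\mid Z_{\mathcal T}).\tag{8}$$

Let $\mathcal T$ consist of $T$ users outside $\mathcal M_1$. By (7) with $\mathcal A=\mathcal M_1$, the last term of (8) is at least $VL$.

*4) Proof of $R_{Z_\Sigma}\ge\min\{UV-1,U+T-1\}$.* Let $\mathcal B=\{(u,1):u\in[U]\}$, and let $\mathcal T$ consist of $\min\{T,K-U\}$ users outside $\mathcal B$. Take $\Phi=Y$ and $\mathcal A=\mathcal K$. Let $\mathcal W$ consist of the $q^{(U-1)L}$ zero-sum inputs that vanish outside $\mathcal B$.

For fixed keys and $w\in\mathcal W$, Lemma 2 shows that $Y_u(w)$ determines $w_{u,1}$, so $\Phi$ is injective on $\mathcal W$. All $w\in\mathcal W$ have $w_{\mathcal T}=0$ and $w^\Sigma=0$, so (S) gives the other hypothesis of Lemma 3. Hence $H(Z\mid Z_{\mathcal T})\ge(U-1)L$, and (8) yields

$$R_{Z_\Sigma}\ge\min\{T,K-U\}+U-1=\min\{U+T-1,\ UV-1\}.$$

This completes the proof of Theorem 1. ∎

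## VII. Conclusion

The HSA rate region follows from a root count for linearized polynomials and the one-time pad bound. The interpolation lemma depends only on how many sums of keys an observer sees, so one construction serves the relays and the server for every colluding set. The closed-form scheme uses inputs of length at least $UV-1$. We have not determined the shortest input length at which the optimal rates can be attained over a given small field.
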